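\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Vortices with arbitrary profiles]{Desingularization of vortices for 2D steady Euler flows: arbitrary profiles and unconditional stability}
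\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady Euler flows with concentrated vorticity and a prescribed profile function in a bounded simply connected planar domain. For a continuous nondecreasing profile of arbitrary growth, we determine exactly the circulations for which a regular family of such flows exists. For each of these circulations we construct flows near the minimum points of the Robin function and prove that every one of them is nonlinearly stable. No isolatedness, nondegeneracy or uniqueness is assumed. The stability follows from a bound on the number of energy maximizers in a concentrated rearrangement class. We also desingularize every isolated critical point of the Kirchhoff--Routh function with nonzero degree, and we exhibit a critical point that cannot be desingularized.
\end{abstract}

\maketitle

\section{Introduction and main results}

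Let $D\subset\R^2$ be a bounded simply connected domain with smooth boundary. The vorticity $\omega$ of an ideal fluid in $D$ obeys
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\G\omega\cdot\nabla\omega=0,\qquad \G\omega(x)=\int_DG(x,y)\omega(y)\,dy,
\end{equation}
where $G(x,y)=-\frac1{2\pi}\ln|x-y|-h(x,y)$ is the Dirichlet Green function. By Yudovich's theorem, bounded initial data give a unique global solution. This solution is transported by an area-preserving flow, so it stays in the class $\cR(\omega_0)$ of rearrangements of its initial value. It is continuous in time with values in $L^p$, $p<\infty$, and it conserves the energy $E(\omega)=\frac12\int_D\omega\G\omega$. A steady solution $\bar\omega$ is \emph{nonlinearly stable} if, for every $p\in(1,\infty)$ and $\eta>0$, there is $\delta>0$ such that
\[
\omega_0\in L^\infty(D),\quad \|\omega_0-\bar\omega\|_{L^p}<\delta\quad\Longrightarrow\quad\sup_{t\ge0}\|\omega(t)-\bar\omega\|_{L^p}<\eta .
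\]

Point vortices of strengths $\kappa_1,\dots,\kappa_k$ are in equilibrium at the critical points of the Kirchhoff--Routh function
\[
W(x_1,\dots,x_k)=-\sum_{i\ne j}\kappa_i\kappa_jG(x_i,x_j)+\sum_i\kappa_i^2h(x_i,x_i).
\]
For $k=1$ this is a multiple of the Robin function $H(x)=h(x,x)$. To desingularize a single vortex with a given profile function $f$, one solves
\begin{equation}\label{P}
\omega^\eps=\eps^{-2}f(\G\omega^\eps-\mu^\eps),\qquad\int_D\omega^\eps=\kappa,
\end{equation}
for small $\eps$. Solutions of \eqref{P} are steady, since $\omega^\eps\nabla^\perp\G\omega^\eps$ is a perpendicular gradient.

Turkington \cite{T} constructed concentrated vortex patches by maximizing the energy, and Burton \cite{B1,B2} developed the theory of maximizers in rearrangement classes. Power profiles and patches were treated through the stream function in \cite{SV,CLW,CPY}. Patches and certain Lipschitz vortices near nondegenerate critical points of $W$ were obtained in \cite{LWZ}. For general profiles the following is known.

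\begin{theoremA}[Cao--Wang--Zhan \cite{CWZ}]
Assume that
\begin{itemize}
\item[(H1)] $f$ is continuous, zero on $(-\infty,0]$ and strictly increasing on $[0,\infty)$;
\item[(H2)] $\int_0^sf\le\delta_0sf(s)$ for all $s\ge0$ and some $\delta_0<1$;
\item[(H3)] $f(s)e^{-\tau s}\to0$ as $s\to\infty$, for every $\tau>0$.
\end{itemize}
Then for $\kappa>0$ and small $\eps$, \eqref{P} has a solution that maximizes $E$ over $\cR(\omega^\eps)$ and concentrates at a global minimum point of $H$. These solutions satisfy
\begin{equation}\label{reg}
\eps^2\|\omega^\eps\|_{L^\infty}=O(1),\qquad\mu^\eps=\frac\kappa{2\pi}\ln\frac1\eps+O(1).
\end{equation}
\end{theoremA}

The same paper treats $k$ vortices near a strict local minimum of $W$. It also proves that $\omega^\eps$ is stable under two further assumptions: the minimum point of $H$ is isolated, and the solution of \eqref{P} concentrating there is unique.

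Such uniqueness is known near nondegenerate critical points for patches \cite{CGPY} and for power profiles \cite{CYZ}; see \cite{CW1} for the stability of patches. For general rearrangement classes, Wang \cite{W} proved that the \emph{set} of maximizers near an isolated minimum of $H$ is stable, which leaves open whether its members are. Cao and Wang \cite{CW2} proved that nearly radial vortices near a strict minimum keep their shape and location for all time. Recently Cao, Wang and Wang \cite{CWW} showed that in a smooth convex domain the energy-maximizing \emph{patches} of any given area are finite in number, and hence individually stable.

In this paper we remove (H2), (H3) and both assumptions in the stability theorem. Our only hypothesis on the profile is weaker than (H1):
\begin{itemize}
\item[(F)] $f:\R\to[0,\infty)$ is continuous and nondecreasing, and $f(s)>0$ if and only if $s>0$.
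\end{itemize}
We call a sequence of solutions of \eqref{P}, with $\eps\to0$, a \emph{regular family} if it satisfies \eqref{reg}. The circulations of radial vortices in the plane form the set
\[
I(f)=\Big\{\int_{\R^2}f(U)\ :\ U\in C^1(\R^2)\text{ radial},\ -\Delta U=f(U),\ U(0)>0\Big\}.
\]

We shall see in Lemma \ref{robin} that $H$ always has finitely many critical points. Each has a finite multiplicity $\mm(x)$, which equals $1$ if $x$ is nondegenerate. To treat global and local minima together, let $\cO$ be either $\R^2$, or a closed disc in $D$ whose center is the only minimum point of $H$ in that disc. Every local minimum point is the center of such a disc. Let $\Sigma$ be the set of minimum points of $H$ in $\cO\cap D$, and put $X(\omega)=\int x\omega\big/\int\omega$.

\begin{theorem}\label{single}
Let $f$ satisfy {\rm(F)} and let $\kappa>0$.
\begin{itemize}
\item[(i)] A regular family exists if and only if $\kappa\in I(f)$.
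\item[(ii)] If $\kappa\in I(f)$, then for all small $\eps$ there is a solution $\omega^\eps$ of \eqref{P} that satisfies \eqref{reg} and maximizes $E$ over $\{\omega\in\cR(\omega^\eps):X(\omega)\in\cO\}$. Its support has diameter $O(\eps)$ and lies at distance $o(1)$ from $\Sigma$.
\item[(iii)] For all small $\eps$, the solution in {\rm(ii)} is nonlinearly stable.
\item[(iv)] $I(f)$ is a nonempty interval with left endpoint $0$. It equals $(0,\infty)$ whenever $\liminf_{s\to\infty}s^{-1}\ln f(s)\le0$, and in particular under {\rm(H3)}.
\end{itemize}
\end{theorem}

The restriction on $\kappa$ does occur: $I(f)=(0,8\pi)$ for $f(s)=(e^s-1)_+$, see Remark \ref{exp}.

Part (iii) rests on a finiteness theorem. By a \emph{core} we mean a nonzero, bounded, nonnegative, radially nonincreasing function $\rho$ with compact support. We write $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$, and $\cR(\rho_\eps)$ for the class of its rearrangements in $D$.

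\begin{theorem}\label{finite}
Let $\rho$ be a core. For all small $\eps$, the energy has at least one and at most $\sum_{x\in\Sigma}\mm(x)$ maximizers in $\{\omega\in\cR(\rho_\eps):X(\omega)\in\cO\}$. Each of them is a nonlinearly stable steady solution.
\end{theorem}

No regularity of $\rho$ is required. If $D$ is convex, then $H$ has a single critical point, which is nondegenerate \cite{CF}, so the maximizer is unique. In comparison with \cite{CWW}, we allow every core and every simply connected domain, but only small $\eps$.

Our third result concerns several vortices.

\begin{theorem}\label{multiple}
Let $f_1,\dots,f_k$ satisfy {\rm(F)}, and let $|\kappa_i|\in I(f_i)$. Let $\bar x=(\bar x_1,\dots,\bar x_k)$ be an isolated critical point of $W$ at which $\nabla W$ has nonzero local degree. Fix discs $B_i=B_{r_0}(\bar x_i)$ with disjoint closures in $D$. Then for all small $\eps$ there is a steady solution $\omega^\eps=\sum_i\sgn(\kappa_i)\omega_i^\eps$ with
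\[
\omega^\eps_i=\eps^{-2}f_i\big(\sgn(\kappa_i)\G\omega^\eps-\mu_i^\eps\big)\chi_{B_i},\qquad\int\omega_i^\eps=|\kappa_i|,\qquad\mu_i^\eps=\frac{|\kappa_i|}{2\pi}\ln\frac1\eps+O(1).
\]
The support of $\omega_i^\eps$ has diameter $O(\eps)$ and shrinks to $\bar x_i$.
\end{theorem}

This covers all nondegenerate critical points, including saddles. It also covers the strict local minima considered in \cite{CWZ}. Indeed, such a point is an isolated critical point because $W$ is real analytic, and it has degree one by \cite{R}. We make no claim about the stability of these solutions. The condition on the degree cannot be deleted, even for $k=1$.

\begin{theorem}\label{counter}
There are a smooth bounded simply connected domain and an isolated critical point of its Robin function at which no regular family concentrates, for any $f$ satisfying {\rm(F)} and any $\kappa>0$.
\end{theorem}

Let us describe the proofs. In \cite{CWZ} an energy--Casimir functional is maximized under a pointwise bound on $\omega$, and (H2), (H3) serve to show that the bound is not reached. We require instead that $\omega$ be less concentrated than a radial solution. Talenti's inequality \cite{Ta} then shows that the constraint does not affect the Euler--Lagrange equation. Comparison of concentrations is familiar from the Keller--Segel model \cite{KY}, and the energy-increasing iteration that we use goes back to Eydeland and Turkington \cite{ET}.

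For Theorem \ref{finite} we use the streamlines as coordinates. The equation becomes analytic in the unknown and in the position of the vortex, however rough $\rho$ is. Danielski and Shnirelman \cite{DS,Da} used such coordinates, with the analytic implicit function theorem, to study the structure of steady flows. An analytic reduction also underlies the finiteness theorem in \cite{CWW}. Here the main difficulty is to obtain estimates that are uniform up to the stagnation point.

Section 2 proves parts (i), (ii) and (iv) of Theorem \ref{single}. Section 3 proves Theorem \ref{finite} and part (iii). Theorems \ref{multiple} and \ref{counter} are proved in Sections 4 and 5.

\section{Proof of Theorem \ref{single}: existence}

We write $u^*$ for the decreasing rearrangement of $u$ on an interval, $u^\sharp$ for its symmetric decreasing rearrangement, and $\N v=-\frac1{2\pi}\ln|\cdot|*v$. Recall that $h$ is bounded below, and that $h(x,y)\to+\infty$ when $x$ and $y$ tend to the same boundary point.

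We use Talenti's inequality \cite{Ta} in the following form. Let $\Omega$ be bounded and open, $u\in H^1_0(\Omega)$, and $-\Delta u=\omega$ with $0\le\omega\in L^\infty$. Then $u^*$ is locally absolutely continuous and
\begin{equation}\label{tal}
-4\pi t\,(u^*)'(t)\le\int_0^t\omega^*\qquad\text{for a.e. }t\in(0,|\Omega|).
\end{equation}
Equality holds when $\Omega$ is a disc and $\omega$ is radially nonincreasing.

\subsection{Variational problem}
Let $\rho$ be a core with support $\overline{B_R}$. Let $U$ be the radial solution of $-\Delta U=\rho$ that vanishes on $\partial B_R$, and put $a=U(0)$. For $0<\kappa\le\int\rho$ and $\pi R^2\eps^2<|D|$, define
\[
\K_\eps=\Big\{\omega\in L^\infty(D):\ \omega\ge0,\ \int_D\omega=\kappa,\ \int_A\omega\le\int_0^{|A|}\rho_\eps^*\ \text{ for all measurable }A\subset D\Big\}.
\]
This set is convex, weak-$*$ compact and invariant under rearrangement. Its elements are bounded by $\eps^{-2}\|\rho\|_\infty$. We consider $\cE=E-\cF$ in two cases.
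\begin{itemize}
\item[(P)] \emph{Prescribed profile.} Here $\rho=f(U)$ and $\cF(\omega)=\eps^{-2}\int_D F(\eps^2\omega)$, where $P(s)=\int_0^sf$ and $F(r)=\sup_s(rs-P(s))$.
\item[(R)] \emph{Prescribed rearrangement.} Here $\kappa=\int\rho$ and $\cF=0$.
\end{itemize}
In case (P), $0\le F(r)\le ar$ for $0\le r\le f(a)$, and $r\mapsto rs-F(r)$ is maximal at $r=f(s)$. In both cases $0\le\cF\le a\kappa$ on $\K_\eps$, and $\cE$ is weak-$*$ upper semicontinuous.

\begin{lemma}\label{comp}
Let $\omega\in\K_\eps$, let $\Omega\subset D$ be open with $|\Omega|>\pi R^2\eps^2$, and let $u\in H_0^1(\Omega)$ solve $-\Delta u=\omega$ in $\Omega$. Then $u^*(\pi R^2\eps^2)\ge\sup u-a$. In case {\rm(P)} there is $\mu\ge\sup u-a$ such that
\[
v:=\eps^{-2}f(u-\mu)\chi_\Omega\in\K_\eps .
\]
\end{lemma}

\begin{proof}
Let $V(t)=U(\eps^{-1}\sqrt{t/\pi})$, so that $-4\pi tV'=\int_0^t\rho_\eps^*$. By \eqref{tal}, $u^*-V$ is nondecreasing on $(0,|\Omega|)$. This gives the first assertion.

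In case (P), $\int v$ is continuous in $\mu$. It vanishes for large $\mu$ and exceeds $\int\rho$ for $\mu=-a$. Choose $\mu$ so that $\int v=\kappa$. Since $d=u^*-\mu-V$ is nondecreasing, the function
\[
v^*-\rho_\eps^*=\eps^{-2}\big(f(V+d)-f(V)\big)
\]
is nonpositive up to some point and nonnegative afterwards. Its integral over $(0,|\Omega|)$ is $\kappa-\int\rho\le0$. Hence its integral over every $(0,t)$ is nonpositive, and $v\in\K_\eps$.

If $d(0+)>0$, then $v^*\ge\rho_\eps^*$, with strict inequality just to the right of $\pi R^2\eps^2$. This contradicts $\kappa\le\int\rho$. So $\sup u-\mu\le a$.
\end{proof}

Apply the lemma with $\Omega=D$ and $u=\G\omega$. In case (P) put $T\omega=v$. In case (R) let $T\omega$ be an element of $\cR(\rho_\eps)$ ordered in the same way as $\G\omega$. In both cases $T\omega$ maximizes $v\mapsto\int v\G\omega-\cF(v)$ over $\K_\eps$; in case (R) this follows from $\int vu\le\int v^*u^*\le\int\rho_\eps^*u^*$. Expanding the quadratic form $E$, we obtain
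\begin{equation}\label{T}
\cE(T\omega)\ge\cE(\omega)+E(T\omega-\omega),\qquad T\omega=0\ \text{ on }\{\G\omega<\max\G\omega-a\}.
\end{equation}

\subsection{Limiting behavior}
We need the following estimate, which is due to Turkington \cite{T}.

\begin{lemma}\label{turk}
Let $0\le\omega\le\Lambda\eps^{-2}$ in $D$ and $\int_D\omega=\kappa$. Then $\N\omega\le\frac\kappa{2\pi}\ln\frac1\eps+C$. Every point $x$ of the set $\{\N\omega\ge\frac\kappa{2\pi}\ln\frac1\eps-C_0\}$ satisfies
\[
\int_{|y-x|>\ell\eps}\omega\le\frac C{\ln\ell}\qquad(\ell>1).
\]
Consequently this set has diameter at most $L\eps$, and lies within $o(1)$ of $X(\omega)$ as $\eps\to0$. The constants $C$ and $L$ depend only on $\kappa,\Lambda,C_0$.
\end{lemma}

\begin{proof}
The positive part of $\ln(\eps/|x-y|)$ has integral at most $C\Lambda$ against $\omega$. This gives the upper bound. At the points in question it also bounds the integral of the negative part, which gives the displayed estimate. For large $\ell$, each ball $B_{\ell\eps}(x)$ carries more than half of the mass, so any two of these balls meet. For the last assertion take $\ell=\eps^{-1/2}$.
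\end{proof}

\begin{lemma}\label{max}
For small $\eps$, $\cE$ attains its maximum on $\{\omega\in\K_\eps:X(\omega)\in\cO\}$. Every maximizer satisfies $T\omega=\omega$ and $\max\G\omega=\frac\kappa{2\pi}\ln\frac1\eps+O(1)$. Its support has diameter $O(\eps)$ and lies within $o(1)$ of $\Sigma$. The estimates depend on $\rho$ only through $\kappa$ and upper bounds for $R$ and $\|\rho\|_\infty$.
\end{lemma}

\begin{proof}
A maximizer $\omega$ exists by compactness. Fix $\bar x\in\Sigma$. Comparison with a multiple of $\rho_\eps(\cdot-\bar x)$ gives
\[
\max\G\omega\ge\frac{2E(\omega)}\kappa\ge\frac\kappa{2\pi}\ln\frac1\eps-C .
\]
Since $\G\omega\le\N\omega+C$, Lemma \ref{turk} gives the matching upper bound. By \eqref{T} and the same lemma, $\omega'=T\omega$ has support of diameter $O(\eps)$, and $X(\omega')-X(\omega)\to0$.

Let $\omega''$ be the translate of $\omega'$ with $X(\omega'')=\bar x$. It is admissible, so $\cE(\omega'')\le\cE(\omega)\le\cE(\omega')$. Only the term containing $h$ changes under translation. Therefore
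\[
\iint h(x,y)\omega'(x)\omega'(y)\le\kappa^2H(\bar x)+o(1).
\]
It follows that every limit point of $X(\omega')$ lies in $\Sigma$, which is interior to $\cO$. Thus $\omega'$ is admissible for small $\eps$, and \eqref{T} forces $\omega'=\omega$.
\end{proof}

In case (R) the maximizers therefore lie in $\cR(\rho_\eps)$, and they are exactly the maximizers in Theorem \ref{finite}. They are ordered in the same way as $\G\omega$, and $\omega=-\Delta\G\omega$ vanishes a.e.\ on each level set of $\G\omega$. Hence $\omega$ is a nondecreasing function of $\G\omega$, and so it is steady.

\begin{definition}\label{nr}
Let $\eps_j\to0$. A sequence $\omega_j\in\cR((\rho_j)_{\eps_j})$ is \emph{nearly radial at} $\bar x\in D$ if the following hold.
\begin{itemize}
\item[(a)] The cores $\rho_j$ have mass $\kappa$ and are supported in a fixed disc. They converge in $L^1$ to a core $\rho$, and $\|\rho_j\|_\infty\to\|\rho\|_\infty$.
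\item[(b)] $\omega_j$ is a nondecreasing function of $\G\omega_j$.
\item[(c)] There are maximum points $x_j\to\bar x$ of $\G\omega_j$ such that the functions $v_j=\eps_j^2\omega_j(x_j+\eps_j\,\cdot)$ are supported in a fixed disc and converge weakly to $\rho$.
\end{itemize}
\end{definition}

\begin{lemma}\label{nrR}
Let $\rho_j$ satisfy {\rm(a)}, and let $\omega_j$ be maximizers in case {\rm(R)} for $(\rho_j,\eps_j)$. Then a subsequence is nearly radial at a point of $\Sigma$.
\end{lemma}

\begin{proof}
By Lemmas \ref{turk} and \ref{max}, we only have to identify a weak limit $v$ of $v_j$. Comparison with $(\rho_j)_{\eps_j}$ centered at a point of $\Sigma$ gives $\int v\N v\ge\int\rho\N\rho$. Put $M_v(t)=\int_0^tv^*$. Then $M_v\le M_\rho$, with equality for large $t$, and
\[
\int\rho\N\rho-\int v^\sharp\N v^\sharp=\int_0^\infty\frac{M_\rho^2-M_v^2}{4\pi t}\,dt .
\]
Riesz's inequality gives $\int v\N v\le\int v^\sharp\N v^\sharp$, with equality only if $v$ is a translate of $v^\sharp$ \cite[Theorems 3.7 and 3.9]{LL}. Hence $v^\sharp=\rho$, and $v$ is a translate of $\rho$. The origin is a maximum point of $\N v$, so $v=\rho$.
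\end{proof}

\begin{lemma}\label{nrP}
If a regular family exists, then $\kappa\in I(f)$, and the family has a nearly radial subsequence.
\end{lemma}

\begin{proof}
On the support of $\omega_j$ we have $\G\omega_j\ge\mu_j$. By \eqref{reg} and Lemma \ref{turk}, the support has diameter $O(\eps_j)$. The same lemma and the inequality $2E(\omega_j)\ge\kappa\mu_j$ show that $\iint h\,\omega_j\omega_j$ is bounded above. So the support stays away from $\partial D$, and
\[
\Psi_j:=\G\omega_j(x_j+\eps_j\,\cdot)-\mu_j=\N v_j+b_j+O(\eps_j)
\]
on compact sets, with bounded constants $b_j$. Along a subsequence, $\Psi_j\to\Psi=\N v+b$ locally uniformly and $v_j\to v=f(\Psi)$ uniformly. This gives (a) with $\rho_j=v_j^\sharp$.

We now use an argument of Lions \cite{Li}. Symmetrizing the double integral gives $\int v\,y\cdot\nabla\N v=-\kappa^2/4\pi$. Since $v\nabla\Psi=\nabla P(\Psi)$, this means that
\begin{equation}\label{poh}
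\int P(\Psi)=\frac{\kappa^2}{8\pi}.
\end{equation}
On the other hand, \eqref{tal} in $\Omega=\{\Psi>0\}$ gives
\[
\int P(\Psi)=-\int_0^{|\Omega|}tf(\Psi^*)(\Psi^*)'\,dt\le\frac1{4\pi}\int_0^{|\Omega|}M_v'M_v\,dt=\frac{\kappa^2}{8\pi}.
\]
Thus equality holds a.e.\ in \eqref{tal}. Consequently $(\Psi_+)^\sharp$, continued by a logarithm, is a radial solution $U$ of $-\Delta U=f(U)$ with mass $\kappa$.

Finally, $\int|\nabla\Psi_+|^2=\int\Psi f(\Psi)=\int|\nabla U_+|^2$, and $\nabla U\neq0$ away from the origin. By the equality case of the P\'olya--Szeg\H o inequality \cite{BZ}, $\Psi_+$ is a translate of $U_+$. Both are maximal at the origin, so $v=f(U)$.
\end{proof}

\subsection{Proof of Theorem \ref{single} (i), (ii), (iv)}
For each $a>0$, the radial equation has a solution with $U(0)=a$, by Peano's argument. It is global because $f(U)\le f(a)$, and it tends to $-\infty$. Hence $f(U)$ is a core, and $I(f)\neq\varnothing$.

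Let $0<\kappa\le\int f(U)$, and let $\omega^\eps$ be a maximizer in case (P). By Lemma \ref{max} it solves \eqref{P}, and $\max\G\omega^\eps-a\le\mu^\eps<\max\G\omega^\eps$. This gives \eqref{reg}. Since $\cF$ is constant on $\cR(\omega^\eps)\subset\K_\eps$, we obtain (ii). Lemma \ref{nrP} now proves (i). It also shows that $I(f)$ contains every $\kappa\in(0,\int f(U)]$.

For $a>1$, let $m=\int f(U)$ and define $R_1$ by $U(R_1)=1$. Then $\pi R_1^2f(1)\le m$ and $-2\pi rU'(r)\le\min\{\pi f(a)r^2,m\}$. Integration over $(0,R_1)$ gives
\[
a-1\le\frac m{4\pi}\Big(1+\ln\frac{f(a)}{f(1)}\Big).
\]
This proves the last assertion of (iv).\qed

\begin{remark}\label{exp}
For $f(s)=(e^s-1)_+$ we have $P<f$ on $(0,\infty)$, so \eqref{poh} gives $\kappa<8\pi$. As $a\to\infty$, $U(e^{-a/2}y)-a$ tends to $-2\ln(1+|y|^2/8)$. By Fatou's lemma the masses tend to $8\pi$. Hence $I(f)=(0,8\pi)$.
\end{remark}

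\section{Proofs of Theorem \ref{finite} and Theorem \ref{single} (iii)}

\subsection{Critical points of the Robin function}
Let $g$ be a conformal map of the unit disc onto $D$. It is smooth up to the boundary, where $g'\ne0$. For $|c|<1$ put
\[
g_c(\zeta)=g\Big(\frac{\zeta+c}{1+\bar c\zeta}\Big),\qquad\rr_c=|g_c'(0)|=|g'(c)|(1-|c|^2).
\]
Then $H(g(c))=-\frac1{2\pi}\ln\rr_c$, and
\begin{equation}\label{Gam}
\Gamma(c):=\frac{g_c''(0)}{g_c'(0)}=(1-|c|^2)\frac{g''(c)}{g'(c)}-2\bar c=-4\pi(1-|c|^2)\,\partial_c(H\circ g).
\end{equation}

\begin{lemma}\label{robin}
$H$ has finitely many critical points. For each of them, say $\bar x=g(0)$, there is an integer $\mm=\mm(\bar x)$ with the following property. Every vector field sufficiently close to $\nabla(H\circ g)$ in $C^{\mm}$ has at most $\mm$ zeros in a fixed neighborhood of $0$. If $\bar x$ is nondegenerate, then $\mm=1$.
\end{lemma}

\begin{proof}
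The function $\tilde H=H\circ g$ is real analytic, and $\Delta\tilde H=\frac2\pi(1-|c|^2)^{-2}>0$. Its critical set is compact by \eqref{Gam}. Near a critical point we can rotate the coordinates so that $\partial_1^2\tilde H>0$. Then $\{\partial_1\tilde H=0\}$ is an analytic arc. On this arc, $\partial_2\tilde H$ either vanishes identically or has a zero of finite order $\mm$.

The nonisolated critical points therefore form a compact one-dimensional manifold without boundary. If this manifold were nonempty, it would contain a Jordan curve on which $\nabla\tilde H=0$. The integral of $\Delta\tilde H$ over the interior of that curve would vanish, which is impossible. So the order $\mm$ is always finite.

For a $C^\mm$-close vector field, the zero set of the first component is a $C^\mm$-close arc. Along it, the second component has a nonvanishing $\mm$-th derivative. Rolle's theorem completes the proof.
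\end{proof}

\subsection{Streamline coordinates}
Let $\omega_j$ be nearly radial at $\bar x=g(0)$, and write $x_j=g(c_j)$. After multiplying $\eps_j$ by a constant, we may assume that the cores are supported in $\overline{B_1}$. We drop the index $j$ and put $\Lambda=\|\rho\|_\infty$. Define
\[
\varrho(s)=\rho(e^s),\qquad\gamma(s)=\int_{-\infty}^s\varrho(t)e^{2t}dt,\qquad\beta=\gamma'/\gamma .
\]
Since $\rho$ is radially nonincreasing,
\begin{equation}\label{beta}
0\le\beta\le2,\qquad\frac\kappa{2\pi}\le e^{-2s}\gamma\le\frac\Lambda2\quad(s\le0),\qquad\gamma=\frac\kappa{2\pi},\ \ \beta=0\quad(s>0).
\end{equation}

Use the variable $z=e^{\tau+i\theta}$ given by $x=g_c(\eps z/\rr_c)$, and set $\Psi(z)=\G\omega(x)$, $v(z)=\eps^2\omega(x)$. Then $\Psi$ is maximal at $0$, and
\[
-\Delta\Psi=Jv,\qquad J=\Big|\frac{g_c'(\eps z/\rr_c)}{g_c'(0)}\Big|^2,\qquad\Psi=0\ \text{ for }\tau=S+\sigma,
\]
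where $S=\ln(\rr_0/\eps)$ and $\sigma=\ln(\rr_c/\rr_0)$. The measure $J\,dz$ corresponds to $\eps^{-2}dx$. For $\tau\le3$,
\begin{equation}\label{J}
J=1+\eps\rr_c^{-1}e^\tau(\Gamma e^{i\theta}+\bar\Gamma e^{-i\theta})+O(\eps^2e^{2\tau}).
\end{equation}

Write $\av\cdot$ for the mean in $\theta$, and $\Pi u=u-\av u$. Fix a smooth cutoff $\chi(s)$, equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. Put $\chi_S(s)=1-\chi(s-S+2)$ and $K(z)=2\int_0^1(J(tz)-1)t\,dt$. We shall write the level curves of $\Psi$ as $\tau=s+w(s,\theta)$, $s\le S$, where the label $s$ is fixed by
\begin{equation}\label{label}
\av{e^{2w}\big(1+\chi(s)K(s+w,\theta)\big)}=e^{2\sigma\chi_S(s)}.
\end{equation}
For $s\le1$ this says that the curve encloses $J$-area $\pi e^{2s}$. By (b), $v=\varrho(s)$ on the curve with label $s$. The boundary circle has label $S$, and there $w=\sigma$. H\"older norms on $(-\infty,S]\times\mathbb T$ are suprema over slabs of unit length.

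\begin{lemma}\label{graph}
For large $j$ the level curves of $\Psi$ have this form, and $\tilde w:=w-\sigma\chi_S\to0$ in $C^{1,1/2}$.
\end{lemma}

\begin{proof}
Let $U=\N\rho$. We first prove that
\begin{equation}\label{rel}
\sup_{z\ne0}\frac{|\nabla\Psi-\nabla U|}{|\nabla U|}\to0 .
\end{equation}
By (c), $\nabla\Psi-\nabla U\to0$ locally uniformly. The explicit Green function of the disc gives $2z\partial_z\Psi=-\kappa/2\pi+O(1/|z|)$ for large $|z|$, uniformly in $j$. It remains to treat small $|z|$.

Let $\eta>0$ be small. By (a)--(c) there is $r_0>0$ such that, for large $j$, both $\rho$ and $v$ take values in $[\Lambda-\eta,\Lambda]$ on $B=B_{2r_0}$. Put
\[
\phi=\Psi(0)-\Psi,\qquad e=\phi-\Lambda|z|^2/4,\qquad A_t=\{v>t\}\cap B .
\]
For large $j$ we have $|e|\le C\eta r_0^2$ in $B$. Moreover $e(0)=0$, $\nabla e(0)=0$, and
\[
\Delta e=-\int_{\Lambda-\eta}^\Lambda\chi_{B\setminus A_t}\,dt+O(\eps|z|)\quad\text{in }B.
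\]
Subtracting the Newtonian potential of the right side and estimating the harmonic remainder, we get
\begin{equation}\label{cen}
|\nabla e(z)|\le C\eta|z|+\int_{\Lambda-\eta}^\Lambda\big|\nabla\N\chi_{A_t}(z)-\nabla\N\chi_{A_t}(0)\big|\,dt\qquad(|z|\le r_0).
\end{equation}
If $A_t\subset\overline{B_{2\ell}}$, the integrand is at most $C\ell$. If in addition $B_\ell\subset A_t$, it is at most $C|z|$, because $|D^2\N\chi_{A_t}|\le C$ in $B_{\ell/2}$.

Consider the statement
\begin{equation}\label{ind}
\Lambda|z|^2/8\le\phi(z)\le\Lambda|z|^2/2\qquad\text{for }r\le|z|\le2r_0 .
\end{equation}
It holds for $r=r_0$. Suppose that it holds for some $r\le r_0$. Since $\phi$ is subharmonic, $\phi\le\Lambda r^2/2$ in $B_r$. By (b), each $A_t$ lies between $\{\phi<l_t\}\cap B$ and $\{\phi\le l_t\}\cap B$ for some $l_t$. If $l_t\le\Lambda r^2/2$, then $A_t\subset\overline{B_{2r}}$. Otherwise $B_\ell\subset A_t\subset\overline{B_{2\ell}}$ with $\ell=\min\{\sqrt{2l_t/\Lambda},2r_0\}$. Hence \eqref{cen} gives
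\[
|\nabla e(z)|\le C\eta\max\{|z|,r\}\qquad(|z|\le r_0).
\]
Integrating from $0$ we obtain \eqref{ind} with $r/2$ in place of $r$, provided $\eta$ is small. By induction, $|\nabla e|\le C\eta|z|$ in $B_{r_0}$. Since also $|\nabla U+\Lambda z/2|\le\eta|z|$ there, \eqref{rel} follows.

In the variables $(\tau,\theta)$, \eqref{rel} reads $\Psi_\tau=-(1+o(1))\gamma(\tau)$ and $\Psi_\theta=o(\gamma(\tau))$. We also have $|\Psi_{\tau\tau}+\Psi_{\theta\theta}|\le C\gamma(\tau)$. Interior estimates, with reflection in the boundary circle, bound $\gamma^{-1}\nabla_{\tau,\theta}\Psi$ in $C^{3/4}$.

The level curves are therefore graphs $\tau=\mathsf T(l,\theta)$. Uniformly in $l,\theta,\theta'$ we have $\mathsf T_\theta\to0$ and $\mathsf T_l(l,\theta)/\mathsf T_l(l,\theta')\to1$. Since $\sigma\to0$, and $K=O(\eps)$ for bounded $\tau$, equation \eqref{label} assigns a unique label to each curve. This equation and its derivative in $s$ give $\tilde w\to0$ in $C^1$. The implicit function theorem on each slab bounds $\tilde w$ in $C^{1,3/4}$. Interpolation finishes the proof.
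\end{proof}

We next derive the equation for $w$. Let $-q(s)$ be the derivative of the value of $\Psi$ with respect to the label, and put $Q=(1+w_\theta^2)/(1+w_s)$. Changing variables in the weak form of $-\Delta\Psi=Jv$ gives
\[
\partial_s(qQ)-\partial_\theta(qw_\theta)=\varrho Je^{2s+2w}(1+w_s),\qquad J=J(s+w,\theta).
\]
Averaging in $\theta$ and using \eqref{label}, we find $(q\av Q)'=\gamma'$. Hence $q=\gamma/\av Q$. We multiply the equation by $\gamma^{-1}e^{-2w}$ and use the identity
\[
e^{-2w}(2+2w_\theta^2-w_{\theta\theta})=\tfrac12(\partial_\theta^2+4)e^{-2w}.
\]
The result is
\[
(\partial_s+\beta-2)\frac{e^{-2w}Q}{\av Q}+(\partial_\theta^2+4)\frac{e^{-2w}}{2\av Q}=\beta J(1+w_s).
\]
For $u=\Pi w$, which vanishes at $s=S$, this yields
\begin{equation}\label{hod}
\cL u:=u_{ss}+u_{\theta\theta}+2\beta u_s+2\beta u=(\partial_s+\beta-2)A+(\partial_\theta^2+4)\mathsf B+Z,
\end{equation}
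where
\begin{equation}\label{ABZ}
A=\Pi\frac{e^{-2w}Q}{\av Q}+2u+u_s,\qquad\mathsf B=\Pi\frac{e^{-2w}}{2\av Q}+u,\qquad Z=-\beta\,\Pi\big((J-1)(1+w_s)\big).
\end{equation}
The terms $A$ and $\mathsf B$ are local in $s$ and vanish to second order at $w=0$. They vanish identically when $w$ does not depend on $\theta$.

The form of the right side of \eqref{hod} matters. As $s\to-\infty$ we have $\beta\to2$, and $\cL$ degenerates on the modes $e^{\pm2i\theta}$. The operators $\beta-2$ and $\partial_\theta^2+4$ degenerate in the same way.

\subsection{The reduced problem}
We write $u_n(s)$ for the $n$-th Fourier coefficient in $\theta$.

\begin{lemma}\label{lin}
Let $S$ be large. Let $A,\mathsf B,Z$ be complex functions with zero mean in $\theta$, such that $Z=0$ for $s>0$ and
\[
\mathsf N:=\|A\|_{C^{1/2}}+\|\mathsf B_\theta\|_{C^{1/2}}+\|e^{-s}Z\|_\infty<\infty .
\]
Then there are unique $u\in C^{1,1/2}$ and $\lambda_\pm\in\mathbb C$ with $\av u=0$, $u(S,\cdot)=0$ and
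\[
\cL u=(\partial_s+\beta-2)A+(\partial_\theta^2+4)\mathsf B+Z+\chi_{[0,1]}(s)(\lambda_+e^{i\theta}+\lambda_-e^{-i\theta}).
\]
They satisfy $\|u\|_{C^{1,1/2}}+|\lambda_\pm|\le C\mathsf N$ and
\begin{equation}\label{lam}
\Big|\lambda_+\int_0^1\gamma^2e^{-s}ds+\int_{-\infty}^0\gamma^2e^{-s}Z_1\,ds\Big|\le C\int_{-\infty}^Se^{-|s|}(|A_1|+|\mathsf B_1|)\,ds+Ce^{-S}\mathsf N .
\end{equation}
The constant $C$ depends only on $\kappa$ and an upper bound for $\Lambda$.
\end{lemma}

\begin{proof}
On the $n$-th mode the operator is $\cL_ny=y''+2\beta y'-V_ny$, where $V_n=n^2-2\beta$.

\emph{The modes $n=\pm1$.} Here $\cL_n=(\partial_s+2\beta-1)(\partial_s+1)$. Put $k=y'+y-A_n$ and $Y=-(\beta+1)A_n+3\mathsf B_n+Z_n$. For given $\lambda$, the only solution that is bounded in $C^1$ at $-\infty$ is
\[
k(s)=\frac{e^s}{\gamma(s)^2}\int_{-\infty}^s\gamma^2e^{-t}(Y+\lambda\chi_{[0,1]})\,dt,\qquad y(s)=\int_{-\infty}^se^{t-s}(k+A_n)\,dt .
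\]
Let $\ell=\int_{-\infty}^S\gamma^2e^{-t}(Y+\lambda\chi_{[0,1]})dt$, which is a nonconstant affine function of $\lambda$. By \eqref{beta}, $k=O(\mathsf N+|\ell|)$ for $s\le1$, and $k=\ell e^s\gamma^{-2}+O(\mathsf N)$ for $s\ge1$. Hence
\[
y(S)=\ell\Big(\frac{e^S}{2\gamma(S)^2}+O(1)\Big)+O(\mathsf N).
\]
Exactly one $\lambda$ gives $y(S)=0$, and for it $|\ell|\le Ce^{-S}\mathsf N$. This proves \eqref{lam} and $|y|+|\lambda|\le C\mathsf N$.

\emph{The modes $|n|\ge2$.} Now $V_n=(n^2-4)+2(2-\beta)\ge0$. Let $y_0$ be the bounded solution of $y_0'+2|n|y_0=A_n$, so that $|n||y_0|+|y_0'|\le C\|A_n\|_\infty$. The equation becomes
\[
\cL_n(y-y_0)=(\beta-2)A_n+2(|n|-\beta)y_0'+V_ny_0-(n^2-4)\mathsf B_n+Z_n .
\]
We have $2-\beta\le|n|-\beta\le CV_n/|n|$. Also $\|A_n\|_\infty\le C|n|^{-1/2}\mathsf N$ and $\|\mathsf B_n\|_\infty\le C|n|^{-3/2}\mathsf N$. So every term on the right is bounded by $CV_n|n|^{-3/2}\mathsf N$, except for $Z_n$ when $|n|=2$.

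In that case we also subtract
\[
y_1(s)=\chi(s)\int_{-\infty}^s\gamma(t)^{-2}\int_{-\infty}^t\gamma^2Z_n\,dt'\,dt .
\]
Since $\gamma$ is nondecreasing, $|y_1|+|y_1'|\le C\mathsf N$. Moreover $|\cL_ny_1-Z_n|\le CV_n\mathsf N$, because $V_n=4$ on the support of $\chi'$.

Since $\cL_n1=-V_n$, constants are barriers for the remaining problem. Solving it on $[-l,S]$ and letting $l\to\infty$, we obtain a solution with $y(S)=0$ and $|y|\le C|n|^{-3/2}\mathsf N$. Its derivative is bounded by the equation. The difference of two such solutions satisfies $(\gamma^2y')'=\gamma^2V_ny$. Multiplying by $\bar y$ and integrating shows that it is zero.

For data that are trigonometric polynomials in $\theta$, summation over $n$ gives $\|u\|_\infty\le C\mathsf N$. The interior and boundary $C^{1,1/2}$ estimates for equations in divergence form with bounded lower order coefficients \cite[Section 8.11]{GT} then give the stated bound. General data are handled by taking Fej\'er means and passing to the limit.
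\end{proof}

We now regard $c=(c_1,c_2)$ as a free parameter. The quantities $\rr_c,\sigma,\Gamma,\bar\Gamma$ are real analytic in $c$, so they extend holomorphically to a ball $\{|c|<\delta\}\subset\mathbb C^2$. Likewise $J$ and $K$ extend holomorphically in $(c,\tau)$ for $\operatorname{Re}\tau<3$ and $|\operatorname{Im}\tau|<1$, and \eqref{J} remains valid.

For complex $\tilde w$ with $\|\tilde w\|_{C^{1,1/2}}\le\delta$, form the data \eqref{ABZ} with $w=\tilde w+\sigma\chi_S$. Let $(u,\lambda_\pm)$ be given by Lemma \ref{lin}, and set
\[
\Phi_c(\tilde w)=u-\tfrac12\ln\av{e^{2\Pi\tilde w}\big(1+\chi K(s+\tilde w,\theta)\big)} .
\]

\begin{lemma}\label{red}
If $\delta$ is small and $j$ is large, then $\Phi_c$ has a unique fixed point in this ball for each $|c|<\delta$. The corresponding multiplier $\lambda_+(c)$ is holomorphic in $c$, and
\begin{equation}\label{asy}
\lambda_+(c)=\frac{\eps\,\Gamma(c)}{2(1-e^{-1})\rr_c}+O(\eps^2)
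\end{equation}
uniformly in $c$. For a sequence that is nearly radial at $\bar x$ and for large $j$, the function $\tilde w$ of Lemma \ref{graph} is the fixed point of $\Phi_{c_j}$, and $\lambda_+(c_j)=0$.
\end{lemma}

\begin{proof}
H\"older spaces are Banach algebras, and $\varrho$ enters only through fixed coefficients. So $\Phi_c(\tilde w)$ is holomorphic in $(c,\tilde w)$, with bounds independent of $j$.

The terms $A$, $\mathsf B$ and $\ln\av{e^{2\Pi\tilde w}}$ vanish to second order at the origin, and $\sigma=O(\delta)$. The terms containing $J-1$ or $K$ are $O(\eps)$, together with their derivatives. Hence $\Phi_c$ has Lipschitz constant $O(\delta+\eps)$. At $\tilde w=0$ we have $A=\mathsf B=0$, so $\Phi_c(0)=O(\eps)$. The contraction principle gives a unique fixed point. It is holomorphic in $c$ and of size $O(\eps)$.

At this fixed point $\mathsf N=O(\eps)$, and $A,\mathsf B=O(\eps^2)$ for $s\le S-1$. By \eqref{J},
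\[
Z_1=-\eps\beta e^s\Gamma/\rr_c+O(\eps^2e^s).
\]
Since $e^{-S}=O(\eps)$ and $\int\gamma^2\beta=\frac12(\kappa/2\pi)^2$, \eqref{asy} follows from \eqref{lam}.

The last assertion follows from \eqref{label}, \eqref{hod}, Lemma \ref{graph} and the uniqueness in Lemma \ref{lin}.
\end{proof}

\subsection{Finiteness and stability}

\begin{proposition}\label{count}
Let $\eps_j\to0$, and let $\rho_j$ satisfy {\rm(a)}. For large $j$, problem {\rm(R)} for $(\rho_j,\eps_j)$ has at most $\sum_{x\in\Sigma}\mm(x)$ maximizers. Each of them is nonlinearly stable.
\end{proposition}

\begin{proof}
Suppose that the bound fails along a subsequence. By Lemma \ref{nrR}, after a further extraction there are $\bar x\in\Sigma$ and $\mm(\bar x)+1$ sequences of pairwise distinct maximizers, all nearly radial at $\bar x$. By Lemma \ref{red}, the parameter $c_j$ determines $w$, and hence the maximizer. So $\lambda_+$ has $\mm(\bar x)+1$ distinct real zeros that tend to $0$.

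On the other hand, \eqref{asy} and Cauchy's estimates show that $\lambda_+/\eps$ converges in $C^\infty$ near $0\in\R^2$. By \eqref{Gam}, the limit is $\partial_c(H\circ g)$ multiplied by a smooth nonvanishing real function. This contradicts Lemma \ref{robin}.

Stability now follows as in Burton \cite[Theorem 5]{B2}; we include the argument. Fix a large $j$ and a maximizer $\bar\omega$. By Lemma \ref{max}, $X(\bar\omega)$ is interior to $\cO$. Take $\eta$ so small that every element of $\K_\eps$ within $L^p$ distance $\eta$ of $\bar\omega$ has its center in $\cO$, and no such element except $\bar\omega$ is a maximizer.

If $\bar\omega$ is unstable, then for some such $\eta$ there are solutions $\omega_n$ and times $t_n$ with $\omega_n(0)\to\bar\omega$ in $L^p$ and $\|\omega_n(t_n)-\bar\omega\|_{L^p}=\eta$. Let $v_n\in\cR(\bar\omega)$ be obtained by transporting $\bar\omega$ with the flow of $\omega_n$ up to time $t_n$. Then $\|v_n-\omega_n(t_n)\|_{L^p}\to0$, so $E(v_n)\to E(\bar\omega)$. Every weak limit of $v_n$ is a maximizer within distance $\eta$ of $\bar\omega$, and hence equals $\bar\omega$. Since $\|v_n\|_{L^p}=\|\bar\omega\|_{L^p}$, the convergence is strong. This contradicts $\|v_n-\bar\omega\|_{L^p}\to\eta$.
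\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Apply Lemma \ref{max}, and Proposition \ref{count} with $\rho_j=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single} {\rm(iii)}]
Suppose that $\omega^{\eps_j}$ is unstable along a sequence $\eps_j\to0$. By Lemma \ref{nrP} we may assume that $\omega^{\eps_j}\in\cR((\rho_j)_{\eps_j})$, where $\rho_j$ satisfies (a). By part (ii) and Lemma \ref{max}, $\omega^{\eps_j}$ is a maximizer of problem (R) for $(\rho_j,\eps_j)$. This contradicts Proposition \ref{count}.
\end{proof}

\section{Proof of Theorem \ref{multiple}}

\subsection{An energy-increasing iteration}
For each $i$ choose a radial solution $U_i$ with $\int f_i(U_i)=|\kappa_i|$. Define $\rho_i,a_i,\K^i_\eps,\cF_i$ as in case (P). We identify $(\omega_1,\dots,\omega_k)$ with $\omega=\sum\sgn(\kappa_i)\omega_i$, and put
\[
\cE=E-\sum_i\cF_i(\omega_i),\qquad X(\omega)=(X(\omega_1),\dots,X(\omega_k)).
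\]
Let $\mathbf B_r$ be the ball of radius $r$ about $\bar x$ in $\R^{2k}$. Fix $r<r_0/8$ such that $\bar x$ is the only critical point of $W$ in $\overline{\mathbf B_{4r}}$.

Let $\cS$ be the weak-$*$ compact set of all $\omega$ with $X(\omega)\in\overline{\mathbf B_{4r}}$ and
\begin{equation}\label{S}
\omega_i\in\K^i_\eps,\qquad\operatorname{supp}\omega_i\subset\overline{B_{L\eps}(X(\omega_i))},\qquad\cE(\omega)\ge\sum_i\frac{\kappa_i^2}{4\pi}\ln\frac1\eps-C_0 .
\end{equation}
We take $C_0$ and $L$ so large that $\cS$ contains the configurations $\big((\rho_i)_\eps(\cdot-\xi_i)\big)_i$ for all $\xi\in\overline{\mathbf B_r}$. The constants can be chosen independently of $r$.

\begin{lemma}\label{Tk}
Let $L$ be large and $\eps$ small. For $\omega\in\cS$ there are $\mu_i=\frac{|\kappa_i|}{2\pi}\ln\frac1\eps+O(1)$ such that
\[
(T\omega)_i:=\eps^{-2}f_i(\sgn(\kappa_i)\G\omega-\mu_i)\chi_{B_i}
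\]
satisfies \eqref{S}. The map $T$ is weak-$*$ continuous, and
\[
X(T\omega)=X(\omega)+O(\eps),\qquad\cE(T\omega)\ge\cE(\omega)+E(T\omega-\omega).
\]
\end{lemma}

\begin{proof}
In this proof the constants $C$ do not depend on $L$, once $\eps$ is small. In $B_i$ we have $\psi_i:=\sgn(\kappa_i)\G\omega=\N\omega_i+O(1)$. Moreover $\cE(\omega)=\frac12\sum\int\omega_i\N\omega_i+O(1)$. By Lemma \ref{turk}, $\frac12\int\omega_i\N\omega_i\le\frac{\kappa_i^2}{4\pi}\ln\frac1\eps+C$ for each $i$. So \eqref{S} gives the reverse inequality for each $i$, with another constant. Consequently
\[
\max_{B_i}\psi_i=\frac{|\kappa_i|}{2\pi}\ln\frac1\eps+O(1).
\]

Let $l_i=\frac{|\kappa_i|}{4\pi}\ln\frac1\eps$ and $\Omega_i=\{x\in B_i:\psi_i>l_i\}$. This set is relatively compact in $B_i$ and contains a disc of radius $\eps^{2/3}$. Lemma \ref{comp}, applied to $\psi_i-l_i$ in $\Omega_i$, gives $\mu_i\ge\max_{B_i}\psi_i-a_i$ with $\eps^{-2}f_i(\psi_i-\mu_i)\chi_{\Omega_i}\in\K^i_\eps$. Since $\mu_i>l_i$, this function equals $(T\omega)_i$.

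By Lemma \ref{turk}, its support has diameter at most $C\eps$ and lies within $C\eps$ of the support of $\omega_i$. We take $L\ge C$. The energy inequality is proved as in \eqref{T}. Continuity holds because $\psi_i$ depends continuously on $\omega$ in the uniform norm, and $(T\omega)_i$ is determined by $\psi_i$ and its mass.
\end{proof}

A fixed point of $T$ has the form required in Theorem \ref{multiple}. It is steady because each $\omega_i\nabla^\perp\G\omega$ is the perpendicular gradient of a compactly supported function.

To find a fixed point, we alternate $T$ with translations. Let $\omega^y$ be obtained by translating each $\omega_i$ by $y_i$. For $y$ near $0$,
\[
-2\cE(\omega^y)=\text{const}+W_\omega(y),\qquad W_\omega(y)=W(X(\omega)+y)+O(\eps)\ \text{ in }C^2 .
\]
Fix a small $\delta>0$, and put $\hat\omega=\omega^y$ with $y=-\delta\nabla W_\omega(0)$. Then $\cE(\hat\omega)\ge\cE(\omega)$.

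For $\xi\in\overline{\mathbf B_r}$, start from $\omega^0=((\rho_i)_\eps(\cdot-\xi_i))_i$. Define $\omega^{n+1}=T\hat\omega^n$ as long as $\xi^n=X(\omega^n)$ lies in $\mathbf B_{3r}$. All these configurations belong to $\cS$ and depend continuously on $\xi$. Their centers satisfy
\[
\xi^{n+1}=\xi^n-\delta\nabla W(\xi^n)+O(\eps).
\]
Let $\xi(t)$ be the piecewise linear path with $\xi(n)=\xi^n$.

\subsection{Existence of a fixed point}
We follow the nonrecurrence argument of Krasnosel'skii \cite{K}.

\begin{lemma}\label{loop}
If $\delta$ is small, and then $\eps$ is small, no closed arc $\xi([0,t])$ with $t>0$ and $\xi(t)=\xi(0)$ meets $\partial\mathbf B_r$.
\end{lemma}

\begin{proof}
Let $m>0$ be the minimum of $|\nabla W|$ on $\overline{\mathbf B_r}\setminus\mathbf B_{r/2}$. Choose $r'<r/2$ such that the oscillation of $W$ on $\overline{\mathbf B_{r'}}$ is less than $mr/2$. Along the path, $\dot\xi=-\delta\nabla W(\xi)+O(\delta^2+\eps)$. So outside $\mathbf B_{r'}$,
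\[
\frac d{dt}W(\xi)\le-\frac12|\nabla W(\xi)||\dot\xi|<0 .
\]
A closed arc must therefore enter $\mathbf B_{r'}$. Suppose that it also meets $\partial\mathbf B_r$. Read cyclically, it then contains an excursion from $\partial\mathbf B_{r'}$ to $\partial\mathbf B_r$ and back that stays outside $\mathbf B_{r'}$. Along this excursion $W$ drops by at least $mr/2$, contrary to the choice of $r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiple}]
Let $\vartheta$ be a smooth cutoff, equal to $1$ on $\overline{\mathbf B_r}$ and supported in $\mathbf B_{2r}$. Define a new time by $\dot s=\vartheta(\xi(s))$, $s(0)=0$. The map $\Xi_t:\xi\mapsto\xi(s(t))-\xi$ is defined for all $t>0$, and it is jointly continuous in $t$ and $\xi\in\overline{\mathbf B_r}$.

By Lemma \ref{loop}, $\Xi_t$ has no zero on $\partial\mathbf B_r$. For small $t$ it is a positive multiple of $-\delta\nabla W+O(\eps)$, so its degree is nonzero. Hence $\Xi_N$ has a zero for every integer $N\ge1$. By Lemma \ref{loop} again, the corresponding closed arc stays in $\mathbf B_r$, and $s(N)=N$. For this initial point the iteration can thus be carried out $N$ times.

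The oscillation of $\cE$ on $\cS$ is bounded. Lemma \ref{Tk} therefore gives some $n<N$ with
\[
E(T\hat\omega^n-\hat\omega^n)\le C/N .
\]
Let $N\to\infty$ with $\eps$ fixed. By compactness we obtain a fixed point of $T$ whose center lies in $\overline{\mathbf B_{2r}}$. Since $r$ can be taken arbitrarily small, a diagonal argument completes the proof.
\end{proof}

\section{Proof of Theorem \ref{counter}}

Let
\[
g(\zeta)=\frac\zeta{1-\zeta^2/3}+d\zeta^4,\qquad d>0 .
\]
For small $d$ this map is univalent near the closed unit disc. Let $D$ be the image of the open unit disc. The inverse map is $\varphi(x)=x-x^3/3-dx^4+O(x^5)$, and
\[
2\pi h(x,y)=\ln\Big|\frac{\varphi(x)-\varphi(y)}{x-y}\Big|-\ln\big|1-\varphi(x)\overline{\varphi(y)}\big| .
\]
The function $\mathsf k=4\pi\partial_xh$ is holomorphic in $x$ and harmonic in $y$. Its expansion at the origin is
\begin{equation}\label{kk}
\mathsf k(x,y)=\bar y-\tfrac13(2x+y)-d(3x^2+2xy+y^2)+O(|x|^3+|y|^3).
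\end{equation}
In particular $0$ is a critical point of $H$, and it is isolated by Lemma \ref{robin}.

Suppose that a regular family concentrates at $0$. By Lemma \ref{nrP} we may assume that it is nearly radial at $0$, and we use the notation of Section 3. Put $\tilde x=X(\omega)$ and $M_n=\int(x-\tilde x)^n\omega$, with complex powers.

Since $\omega$ is a function of $\G\omega$, we have $\int\omega\nabla\G\omega=0$. By antisymmetry, $\int\omega\nabla\N\omega=0$ as well. Hence
\begin{equation}\label{force}
\iint\mathsf k(x,y)\,\omega(x)\omega(y)\,dx\,dy=0 .
\end{equation}
Expanding about $(\tilde x,\tilde x)$ gives $\nabla H(\tilde x)=O(\eps^2)$. By (c), $\tilde x-g(c)=o(\eps)$, so \eqref{Gam} gives $\Gamma(c)=o(\eps)$. Since $c\to0$ and $g'''(0)=2$, for bounded $z$ we obtain
\[
J=1+2\eps^2e^{2\tau}\cos2\theta+o(\eps^2e^\tau),\qquad\frac{x-g(c)}\eps=e^{i\alpha}\Big(z+\frac{\eps^2z^3}3+o(\eps^2)\Big),
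\]
where $\alpha=\arg g_c'(0)\to0$.

It follows that $\Phi_c(0)=O(\eps^2)$, and hence $\tilde w=O(\eps^2)$. As $\sigma\to0$, the terms $A$, $\mathsf B$ and $\av{\tilde w}$ are $o(\eps^2)$. Lemma \ref{lin} now gives, in $C^1(\{s\le0\})$,
\[
w=\eps^2y(s)\cos2\theta+o(\eps^2),\qquad\cL_2y=-2\beta e^{2s},\qquad y(S)=0,
\]
where $y$ is uniformly bounded in $C^1$. Testing the equation with $\gamma^2y_-$ shows that $y\ge0$.

We insert these expansions in $\omega\,dx=\varrho Je^{2s+2w}(1+w_s)\,ds\,d\theta$. We find that $\int(x-g(c))^n\omega=O(\eps^{n+2})$ for $1\le n\le4$. Consequently $M_3,M_4=O(\eps^5)$, and
\[
M_2=\pi\eps^4\int_{-\infty}^{0}\varrho\,\big(2e^{6s}+(e^{4s}y)'\big)\,ds+o(\eps^4).
\]
Since $\varrho$ is nonnegative and nonincreasing and $y\ge0$, integration by parts gives $\int\varrho\,(e^{4s}y)'\ge0$. Therefore $\operatorname{Re}M_2\ge c_0\eps^4$ for some $c_0>0$, and $|M_2|\le C\eps^4$.

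Finally, expand \eqref{force} to fourth order about $(\tilde x,\tilde x)$. Only the moments $M_n$ and their conjugates occur, and $M_1=0$. By \eqref{kk},
\[
-2i\operatorname{Im}\tilde x-6d\tilde x^2-\frac{4d}\kappa M_2=O(|\tilde x|^3)+o(\eps^4).
\]
The imaginary part gives $\operatorname{Im}\tilde x=O(|\tilde x|^2+\eps^4)$. The real part then gives
\[
6|\tilde x|^2+\frac4\kappa\operatorname{Re}M_2=o(|\tilde x|^2+\eps^4).
\]
This contradicts $\operatorname{Re}M_2\ge c_0\eps^4$.\qed

\end{document}
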